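\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}(16)}
\newcommand{\st}[2]{\medskip\noindent{\bf #1:} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\mbox{}\hfill\rule{3mm}{3mm}\medskip}

\title{Existence and Rigidity of $Spin(9)$-Structures on 16-dimensional Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient criterion for the existence of a $Spin(9)$-structure on a closed 16-manifold with torsion-free homology and $b_1=b_3=0$. It consists of the spin condition, one relation between the Euler characteristic and the Pontrjagin numbers, and an integrality condition in real $K$-theory. For spin manifolds with $p_1=p_3=0$ it reduces to $17(\chi-3\sigma)=2106624\,\hat A$. Next we prove the sharp inequality $|\nabla\Omega|\le 4|d\Omega|$ for the canonical 8-form of an arbitrary $Spin(9)$-structure. Finally we show that the twistor space is a complex manifold if and only if the structure is nearly parallel.
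\end{abstract}

\section{Introduction}

This paper deals with two questions: which closed 16-manifolds carry a $Spin(9)$-structure, and which of these structures have a complex twistor space. A metric with holonomy in $Spin(9)$ is flat or locally homothetic to the Cayley plane $\OP^2=F_4/Spin(9)$ or to its dual (see \cite{Al}, \cite{BG}). The interest therefore lies in non-parallel structures, whose systematic study was begun by Th.~Friedrich \cite{Fr}.

A.~Gray and P.~Green \cite{GG} found necessary conditions on the characteristic classes. Friedrich added further ones and proposed the intersection of three quadrics in $\mathbb{CP}^{11}$ as a candidate. He obtained a sufficient condition only for bundles over 8-dimensional complexes, and left the problem for 16-manifolds open. Later work, surveyed in \cite{PP}, concerns mainly the canonical 8-form and locally conformally parallel metrics. We know of no existence criterion in the literature.

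Our main result (Theorem 1 of Section 2) solves the problem for all closed manifolds with torsion-free homology and $b_1=b_3=0$. This class contains all 7-connected manifolds, complete intersections, toric manifolds and flag manifolds of dimension 16. Such a manifold has a $Spin(9)$-structure if and only if it is spin, satisfies
$$2176\,\chi=13p_1^4-72p_1^2p_2+112p_2^2-32p_1p_3+64p_4 ,$$
and an explicit rational class is the Pontrjagin character of a virtual spin bundle. The conditions are necessary for every closed manifold. We do not settle the existence problem when the homology has torsion or $b_1+b_3>0$.

Real $K$-theory has been used for reduction problems on 8-manifolds by M.~\v Cadek, M.~Crabb and J.~Van\v zura \cite{CCV}. In Section 3 we show that, for the manifolds considered here, it controls all obstructions but one. The exception lies in $\pi_{14}(F_4)=\Z_2$. We study it in Section 4 and remove it in Section 5 by means of a Whitehead product, surgery and the index theorem.

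Sections 6 and 7 need no topological hypothesis. Friedrich derived an equation of the form $d\Omega=\theta\wedge\Omega$ for nearly parallel structures and stated that it does not characterize them. We show that it does, because $d\Omega$ determines the whole intrinsic torsion. This is the analogue of theorems of M.~Fern\'andez \cite{Fe} for $Spin(7)$ and A.~Swann \cite{Sw} for $Sp(n)Sp(1)$, $n\ge3$. Friedrich also proved that the twistor space of a nearly parallel structure is complex if and only if a certain curvature identity holds. G.~Arizmendi and C.~Hadfield \cite{AH} treated parallel structures. We prove that the curvature identity is automatic and that no other type of structure has a complex twistor space.

\section{Topological conditions}

Put $G=Spin(9)$. A principal $G$-bundle has associated real vector bundles $V$ and $\Delta$ of ranks 9 and 16. A $Spin(9)$-structure on $M^{16}$ is such a bundle together with an isomorphism $\Delta\cong TM$. We orient the spin representation so that $\OP^2$ has positive signature.

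We write $\ph_k(E)$ for the component of degree $4k$ of $\ph(E)=\mathrm{ch}(E\otimes\mathbb C)$. A virtual spin bundle is a map to $BSpin$. It has integral classes $q_1,q_2$ with $p_1=2q_1$ and $p_2=2q_2+q_1^2$, which reduce to $w_4$ and $w_8$ (see \cite{Th}). Classes of top degree on a closed oriented manifold are identified with numbers.

\st{Proposition 1}{The classes $t_k=\ph_k(\Delta)$ and $v_k=\ph_k(V)$ satisfy
\begin{equation}\label{ph}
\begin{aligned}
t_1&=2v_1,\qquad t_2=-v_2+\tfrac18v_1^2,\qquad t_3=2v_3-\tfrac18v_1v_2+\tfrac1{192}v_1^3,\\
t_4&=-\tfrac{17}2v_4+\tfrac1{32}v_2^2+\tfrac14v_1v_3-\tfrac1{128}v_1^2v_2+\tfrac1{6144}v_1^4 .
\end{aligned}
\end{equation}
The Euler class and the Pontrjagin classes of $\Delta$ satisfy
\begin{equation}\label{eu}
2176\,e=13p_1^4-72p_1^2p_2+112p_2^2-32p_1p_3+64p_4 .
\end{equation}}

\pf Let $\pm\theta_1,\dots,\pm\theta_4$ be the non-zero weights of $V$. Then $v_k=\frac2{(2k)!}\sum\theta_i^{2k}$, and the series of $\log\cosh$ gives
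$$\ph(\Delta)=\prod 2\cosh(\theta_i/2)=16\exp\big(\tfrac18v_1-\tfrac1{16}v_2+\tfrac18v_3-\tfrac{17}{32}v_4+\dots\big).$$
This is (\ref{ph}). In terms of $P_i=p_i(V)$ it reads
$$p_1=2P_1,\qquad p_2=\tfrac74P_1^2-P_2,\qquad p_3=\tfrac18(7P_1^3-12P_1P_2+16P_3),$$
$$p_4=\tfrac1{128}(35P_1^4-120P_1^2P_2+48P_2^2+256P_1P_3-1088P_4).$$
Moreover $e=\prod\frac12(\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)=\frac1{256}\big((P_1^2-4P_2)^2-64P_4\big)$. Eliminating the $P_i$ yields (\ref{eu}). \eop

\noindent{\bf Remark:} The formulas for $p_1,p_2,p_3$ and $e$ are those of \cite[Section 5]{Fr}. The formula for $p_4$ given there and repeated in \cite{PP} is incorrect. At $\theta=(2,2,0,0)$ it gives 160, whereas the total Pontrjagin class is $(1+4)^4$, with $p_4=256$.

\st{Theorem 1}{Let $M$ be a closed, connected, oriented smooth 16-manifold with torsion-free integral homology and $b_1=b_3=0$. Then $M$ admits a $Spin(9)$-structure inducing its orientation if and only if
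\begin{enumerate}
\item[(a)] $M$ is spin;
\item[(b)] $2176\,\chi(M)=13p_1^4-72p_1^2p_2+112p_2^2-32p_1p_3+64p_4$;
\item[(c)] there is a virtual spin bundle $W$ over $M$ such that $t_k=\ph_k(TM)$ and $v_k=\ph_k(W)$ satisfy (\ref{ph}) in $H^*(M;\Q)$.
\end{enumerate}}

The equations (\ref{ph}) determine $v_1,\dots,v_4$ from the Pontrjagin classes of $M$. So (c) only asks that a given rational class be a Pontrjagin character, with no condition on the rank of $W$. Necessity follows from Proposition 1 with $W=V$. Sufficiency is proved in Section 5.

\st{Corollary 1}{Let $M$ be as in Theorem 1, spin, and with $p_1=p_3=0$. (The last condition holds if $b_4=0$.) Then $M$ admits a $Spin(9)$-structure inducing its orientation if and only if
$$17\,(\chi-3\sigma)=2106624\,\hat A .$$
If $M$ has a metric of positive scalar curvature, the condition is $\chi=3\sigma$.}

\pf We have $\sigma=(381p_4-19p_2^2)/14175$ and $\hat A=(13p_2^2-12p_4)/29030400$. Hence $p_2^2=36\sigma+2340864\,\hat A$ and $p_4=39\sigma+116736\,\hat A$, and (b) becomes the stated equation. It implies $17\mid\hat A$, because $2106624\equiv1$ mod 17. The solution of (\ref{ph}) is $v_1=v_3=0$, $v_2=-t_2$ and
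$$v_4=-t_4+\tfrac1{17}\big(15t_4+\tfrac1{16}t_2^2\big)=-t_4+\tfrac{7200}{17}\hat A .$$
So (c) holds with $W$ the sum of $-TM$ and a class pulled back from $S^{16}$. Positive scalar curvature forces $\hat A=0$. \eop

\noindent{\bf Example 1:} The manifold $a\,\OP^2\,\#\,b\,\overline{\OP}{}^2\,\#\,c\,(S^8\times S^8)$ has a $Spin(9)$-structure inducing its orientation exactly when $a=2b+c+1$.

\medskip
\noindent{\bf Example 2:} Let $M$ be as in Corollary 1. Connected sum with $S^8\times S^8$ or $S^7\times S^9$ changes $\chi$ by $\pm2$, and $\chi\equiv\sigma$ mod 2. Thus $M$ acquires a $Spin(9)$-structure after such sums if and only if $17\mid\hat A(M)$.

\medskip
\noindent{\bf Example 3:} The intersection of three quadrics in $\mathbb{CP}^{11}$ has $p_1=0$, $p_2^2=2592$, $p_4=2808$ and $\chi=120$, while (b) requires $\chi=\pm216$. It has no $Spin(9)$-structure for either orientation. This also follows from the relation $\chi=3\sigma$ stated in \cite[Section 5, Corollary 3]{Fr}.

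\section{The homotopy groups of the lifting problem}

We use the following known groups (see \cite{Mi}, \cite{Lu}). For the remaining $n\le14$ both groups vanish.
$$\begin{array}{c|ccccccccc}
n&3&7&8&9&10&11&12&13&14\\ \hline
\pi_n(G)&\Z&\Z&\Z_2^2&\Z_2^2&\Z_8&\Z\oplus\Z_2&0&\Z_2&\Z_8\oplus\Z_2\\
\pi_n(F_4)&\Z&0&\Z_2&\Z_2&0&\Z\oplus\Z_2&0&0&\Z_2
\end{array}$$
We also need $\pi_{14}(Spin(7))=\Z_{2520}\oplus\Z_8\oplus\Z_2$ and $\pi_{14}(Spin(10))=\Z_8$ from the same sources, and $\pi_{11}(Spin/Spin(9))=\Z_8$ from \cite{Pa}.

Let $\iota:S^4\to BG$ generate $\pi_4(BG)$. Let $i:S^8\subset\OP^2\to BG$ come from the fibre of $BG\to BF_4$, and let $j:S^9\to BG$ be the fibre of $BG\to BSpin(10)$. The bundle $i^*\Delta$ generates $\widetilde{KO}(S^8)$, and $i^*V$ is stably its negative. The bundle $j^*V=TS^9$ is stably trivial, and $j^*\Delta$ generates $\widetilde{KO}(S^9)$ by \cite{ABS}.

As usual, $\eta$ and $\nu$ generate the stable 1-stem and 3-stem. Let $\alpha$ generate the suspension of $\pi_{14}(S^7)=\Z_{120}$ in $\pi_{15}(S^8)$. Its stable class has order 120.

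\st{Lemma 1}{The kernel of $\pi_{15}(BG)\to\pi_{15}(BF_4)=\Z_2$ is cyclic of order 8 and is generated by $i\alpha$. The Whitehead product $[\iota,j\nu]$ does not lie in this kernel.}

\pf The kernel is the image of $\pi_{15}(\OP^2)=\Z_{120}\,\alpha$. It is cyclic and has index at most 2 in $\Z_8\oplus\Z_2$, so it has order 8.

The pull-back of $BG\to BSpin(10)$ to $S^4$ is the sphere bundle of $\iota^*V\oplus\R$, which has a section. By \cite{JW}, $[\iota,j]=\pm j\circ J(\iota^*V)$, and $J(\iota^*V)$ generates $\pi_{12}(S^9)$. Hence $[\iota,j\nu]=j\nu^2$. The sequence
$$\pi_{15}(S^9)=\Z_2\,\nu^2\to\Z_8\oplus\Z_2\to\pi_{15}(BSpin(10))=\Z_8\to\pi_{14}(S^9)=0$$
shows that $j\nu^2$ has order 2 and that the quotient by it is cyclic. It is therefore not divisible by 2, and cannot lie in a cyclic subgroup of order 8. \eop

Put $B=BSpin(16)\times BSpin$ and regard $(\Delta,V):BG\to B$ as an inclusion. The first factor of $B$ carries classes $t_k,p_k,e$, and the second carries classes $v_k$. Let $r_1,\dots,r_4$ and $r_5$ be the left sides minus the right sides of (\ref{ph}) and (\ref{eu}). These classes vanish on $BG$, whose rational cohomology is even. So they lift uniquely to $H^*(B,BG;\Q)$ and define homomorphisms from the relative homotopy groups to $\Q$.

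\st{Proposition 1}{For $n\le15$ the non-zero groups $\pi_n(B,BG)$ are as follows.
\begin{enumerate}
\item For $k=1,2,3$ we have $\pi_{4k}(B,BG)=\Z$, and $r_k$ is injective on it.
\item $\pi_{13}(B,BG)=\Z_2$, and the boundary of its generator is $j\nu$.
\item $\pi_{15}(B,BG)=\Z_2$.
\end{enumerate}
An element $\omega\in\pi_{16}(B,BG)$ vanishes if $r_4(\omega)=r_5(\omega)=0$ and $\partial\omega$ maps to zero in $\pi_{15}(BF_4)$.}

\pf For $n=4,8$ the group $\pi_n(BG)=\Z$ embeds in $\pi_n(B)=\Z^2$ and projects onto the second factor. Its image is therefore the kernel of $r_{n/4}$. The elements $i\eta$ and $j$ map to a basis of $\pi_9(B)=\Z_2^2$, and their compositions with $\eta$ map to a basis of $\pi_{10}(B)$. So $\pi_n(BG)\to\pi_n(B)$ is bijective for $n=9,10$. Since $\pi_{11}(B)=0$, this settles all $n\le11$.

Let $n=12$. The surjection $\pi_{11}(Spin/G)\to\pi_{10}(G)$ is between groups of order 8, so $\pi_{11}(G)\to\pi_{11}(Spin)$ is onto. On $\pi_{12}(B)$ we have coordinates $(t_3,v_3)\in2\Z\times2\Z$. It follows that the image of $\pi_{12}(BG)$ is the kernel of $r_3=t_3-2v_3$, and that $r_3(\pi_{12}(B))=2\Z$. The quotient of $\pi_{12}(B,BG)$ by the image of $\pi_{12}(B)$ is $\pi_{11}(BG)=\Z_8$.

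Extend $i^*\Delta$ to a bundle $T$ over $S^8\cup_\nu e^{12}$. The pair $(T,-T)$ defines $\omega_0\in\pi_{12}(B,BG)$ with $r_3(\omega_0)=3t_3$, where $t_3$ is evaluated on the top cell. Now $t_3/2$ mod $\Z$ is the real $e$-invariant of $\nu$, which has order 24 (see \cite{Ad2}). So $r_3(\omega_0)$ has order 8 in $\Q/2\Z$. Thus $r_3$ induces an injection of the quotient $\Z_8$ into $\Q/2\Z$, and $r_3$ itself is injective.

Since $\pi_n(B)=0$ for $n=13,14,15$, the relative groups in these degrees are the torsion subgroup of $\pi_{12}(BG)$, $\pi_{13}(BG)=0$ and $\pi_{14}(BG)=\Z_2$. The element $j\nu$ is torsion, and it is non-zero by Lemma 1.

Let $n=16$. On $\pi_{16}(B)$ we have coordinates $(t_4,e,v_4)\in\Z\times2\Z\times\Z$, and $p_4=-5040\,t_4$. Hence $r_4(\pi_{16}(B))=\frac12\Z$, and the common kernel of $r_4$ and $r_5$ is generated by $(-17,2520,2)$. Since $G/Spin(7)=S^{15}$, we have the exact sequence
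$$\pi_{15}(G)\to\pi_{15}(S^{15})\to\pi_{14}(Spin(7))\to\pi_{14}(G)\to0 .$$
The first map is the Euler number of $\Delta$, and counting orders shows that its image is $2520\Z$. So the common kernel is exactly the image of $\pi_{16}(BG)$.

Extend $i^*\Delta$ to a bundle $T$ over $S^8\cup_\alpha e^{16}$. Cup products vanish on this space because $\alpha$ is a suspension. The pair $(T,-T)$ defines $\omega_1$ with $\partial\omega_1=i\alpha$ and $r_4(\omega_1)=-\frac{15}2t_4$. Here $t_4$ mod $\Z$ is the $e$-invariant of $\alpha$, which has order 120 by \cite{Ad2}. So $r_4(\omega_1)$ has order 8 in $\Q/\frac12\Z$.

Let $\omega$ be as in the statement. By Lemma 1, $\omega-l\omega_1$ comes from $\pi_{16}(B)$ for some integer $l$. From $r_4(\omega)=0$ we get $8\mid l$, and so $\partial\omega=0$. Then $\omega$ comes from the common kernel of $r_4$ and $r_5$ in $\pi_{16}(B)$, and therefore $\omega=0$. \eop

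\section{$F_4$-bundles in dimension 16}

Let $\Pi$ be the Postnikov section of $BF_4$ with the homotopy groups of degree at most 14. These are $\pi_4=\Z$, $\pi_9=\pi_{10}=\Z_2$ and $\pi_{12}=\Z\oplus\Z_2$. Let $x\in H^4(\Pi;\Z)$ be the generator that pulls back to $q_1(V)$, and let $k\in H^{16}(\Pi;\Z_2)$ be the next $k$-invariant.

Let $N$ be a closed 16-manifold and $N_0$ the complement of an open disc. An $F_4$-bundle over $N_0$ defines a map $\varphi:N\to\Pi$. The number $\varphi^*k$ is the class of the bundle over $\partial N_0$ in $\pi_{15}(BF_4)=\Z_2$.

For a space $Y$ put
$$\mathcal D(Y)=Sq^1H^{15}+Sq^2H^{14}+Sq^4H^{12}\subset H^{16}(Y;\Z_2).$$
This contains the values of all Steenrod operations of degree $1,\dots,7$. If $N$ is a closed spin manifold with $w_4=0$, then $w_1=\dots=w_7=0$, and Wu's formula gives $\mathcal D(N)=0$.

Suppose that $U$ is 9-connected and that $\mu:\Pi\times U\to\Pi$ is the identity on $\Pi$. The classes $1,x,Sq^2x$ span $H^*(\Pi;\Z_2)$ up to degree 6, so
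\begin{equation}\label{act}
\mu^*k=k\otimes1+1\otimes a_{16}+x\otimes a_{12}+Sq^2x\otimes a_{10},\qquad a_n\in H^n(U;\Z_2).
\end{equation}
We use two such maps. In both cases $a_{16}\in\mathcal D(U)$.

The first is the action of the fibre $U=K(\pi_{12},12)$ of the principal fibration $\Pi\to\Pi_{10}$. Here $a_{10}=0$. Restricting to $S^4\times S^{12}$ shows that $a_{12}\in\mathrm{Hom}(\pi_{12},\Z_2)$ is the Whitehead product with $\iota$.

For the second, let $U$ be the 9-connected cover of $BU$. By \cite{Ad1}, $H_{12}(U)=\Z$ and $H_{11}(U)=H_{13}(U)=0$, and below degree 20 the mod 2 cohomology is generated over the Steenrod algebra by the bottom class. Through this class $U$ acts on $\Pi_{10}$, via the fibre $K(\Z_2,10)$ of $\Pi_{10}\to\Pi_9$. The resulting map $\Pi\times U\to\Pi_{10}$ lifts to a map $\mu$ as above, because $H^{13}(\Pi\times U,\Pi;\pi_{12})=0$.

We call a complex of finite type {\it even} if its integral homology is free and vanishes in odd degrees.

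\st{Lemma 1}{Let $Y$ be even, and let $\varphi,\psi:Y\to\Pi$ satisfy $\varphi^*x=\psi^*x\in2H^4(Y;\Z)$. Then $\varphi^*k\equiv\psi^*k$ mod $\mathcal D(Y)$.}

\pf The projections to $\Pi_9$ are homotopic, since $H^9(Y;\Z_2)=0$. So the projections to $\Pi_{10}$ differ by a class in $H^{10}(Y;\Z_2)$. This class comes from a map to the 9-connected cover of $BU$, because all obstructions lie in odd degrees. Hence $\psi$ arises from $\varphi$ by applying the second map $\mu$ and then the first. The classes $x$ and $Sq^2x$ pull back to zero mod 2, so by (\ref{act}) neither step changes the pull-back of $k$ modulo $\mathcal D(Y)$. \eop

\st{Proposition 1}{There are constants $\gamma,\delta\in\Z_2$ with the following property. If $Y$ is even, and $\varphi:Y\to\Pi$ and $\xi:Y\to BSU$ satisfy $\varphi^*x=-2c_2(\xi)$, then
$$\varphi^*k\equiv\gamma\,c_4(\xi)^2+\delta\,c_2(\xi)^4\mod\mathcal D(Y).$$}

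\pf There is a map $g:BSU\to\Pi$ with $g^*x=-2c_2$. Indeed, the first $k$-invariant lies in $H^{10}(K(\Z,4);\Z_2)$ and vanishes on classes divisible by 2, and the other two have odd degree. By Lemma 1, $\varphi^*k\equiv\xi^*g^*k$.

The group $H^{16}(BSU;\Z_2)$ has the basis $c_8$, $c_2c_6$, $c_3c_5$, $c_4^2$, $c_2^2c_4$, $c_2c_3^2$, $c_2^4$. Wu's formulas give
$$Sq^4c_6=c_2c_6,\qquad Sq^2(c_2c_5)=c_3c_5,\qquad Sq^4(c_2^3)=c_2^4+c_2c_3^2 .$$
Therefore $g^*k\equiv\varepsilon c_8+\beta c_2^2c_4+\gamma c_4^2+\delta c_2^4$ mod $\mathcal D(BSU)$ for some constants. We evaluate this on two examples in which $\varphi$ comes from an $F_4$-bundle, so that $\varphi^*k=0$.

Take $Y=\OP^2$, $\xi=TY\otimes\mathbb C$ and $\varphi$ constant. Then $\mathcal D(Y)=0$, $c_2=0$, $c_4^2=36$ and $c_8=39$. Hence $\varepsilon=0$.

Take $Y=\mathbb{HP}^4\times\mathbb{HP}^4$, and let $\xi$ be the sum of the two tautological $SU(2)$-bundles, with second Chern classes $a$ and $b$. The homomorphism $Spin(3)\times Spin(3)\to G\subset F_4$ gives $\varphi$ with $\varphi^*x=-2(a+b)=-2c_2(\xi)$. The space $\mathcal D(Y)$ is spanned by $a^4,a^2b^2,b^4$. It contains $c_4^2$ and $c_2^4$, but not $c_2^2c_4=a^3b+ab^3$. Hence $\beta=0$. \eop

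\section{Proof of the existence criterion}

Let $M$ and $W$ satisfy the hypotheses and conditions (a)--(c) of Theorem 1 of Section 2. Put $T=TM$ and $x=q_1(W)$. Then $q_1(T)=2x$, so $w_4(M)=0$ and $\mathcal D(M)=0$. Moreover $w_8(M)$ is the eighth Wu class, that is, $u^2=u\,w_8$ for all $u\in H^8(M;\Z_2)$.

\st{Lemma 1}{Suppose that $x=2y$, and let $\xi:M\to BSU$ satisfy $c_2(\xi)=-y$. Then the numbers $c_2(\xi)^4$ and $c_4(\xi)^2$ are even.}

\pf We compute in the 2-local integers $\Z_{(2)}$ and reduce all bundles to virtual rank zero. We have $v_1=4y$, and (\ref{ph}) becomes
$$t_1=8y,\qquad t_2=2y^2-v_2,\qquad t_3=2v_3-\tfrac12yv_2+\tfrac13y^3,$$
$$t_4=-\tfrac{17}2v_4+\tfrac1{32}v_2^2+yv_3-\tfrac18y^2v_2+\tfrac1{24}y^4 .$$
Since $t_2=(8y^2-q_2(T))/3$, the class $v_2$ is 2-integral and reduces to $w_8(M)$. The class $360v_3$ is integral, so $8v_3$ is 2-integral. From $\hat A=\exp(-\frac{t_1}{24}+\frac{t_2}{240}-\frac{t_3}{504}+\dots)$ we get
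$$\hat A_1=-\frac y3,\qquad\hat A_2=\frac{t_2}{240}+\frac{y^2}{18},\qquad\hat A_3=-\frac{t_3}{504}-\frac{yt_2}{720}-\frac{y^3}{162}.$$

The Pontrjagin character of $17W+2T$ is
$$84y+(15v_2+4y^2)+\big(21v_3-yv_2+\tfrac23y^3\big)+\big(\tfrac1{16}v_2^2+2yv_3-\tfrac14y^2v_2+\tfrac1{12}y^4\big).$$
The Dirac operator twisted by this class therefore has index
$$-\tfrac{16}3\,yv_3+\tfrac{49}{40}\,y^2v_2-\tfrac{373}{540}\,y^4\in\Z .$$
The first term is 2-integral, so $y^2v_2\equiv2y^4$ mod 4. On the other hand $y^2v_2\equiv y^2w_8\equiv y^4$ mod 2. Thus $y^4=c_2^4$ is even and $y^2v_2\equiv0$ mod 4.

Next twist by $\xi\otimes(T-2W)$. We have $\mathrm{ch}_2(\xi)=y$ and $\mathrm{ch}_4(\xi)=(y^2-2c_4)/12$, and
$$\ph(T-2W)=(2y^2-3v_2)+\big(\tfrac13y^3-\tfrac12yv_2\big)+\dots$$
The index equals
$$\tfrac14\,y^2v_2-\tfrac16\,y^4-\tfrac13\,y^2c_4+\tfrac12\,c_4v_2\in\Z .$$
The first three terms are 2-integral. Hence $c_4^2\equiv c_4w_8\equiv c_4v_2\equiv0$ mod 2. \eop

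\noindent{\bf Proof of Theorem 1 of Section 2:} It suffices to lift $(T,W):M\to B$ to $BG$. We apply Proposition 1 of Section 3.

For $k=1,2,3$ the obstruction in $H^{4k}(M;\Z)$ is mapped by $r_k$ to the pull-back of the class $r_k$, which is zero by (c). As the cohomology is torsion-free, these obstructions vanish. The groups $H^{13}(M;\Z_2)$ and $H^{15}(M;\Z_2)$ are zero. So there is a lift $P$ over the complement $M_0$ of an open disc.

The last obstruction $\omega\in\pi_{16}(B,BG)$ satisfies $r_4(\omega)=r_5(\omega)=0$ by (c) and (b). Let $\varphi:M\to\Pi$ be defined by the $F_4$-bundle associated with $P$. The image of $\partial\omega$ in $\pi_{15}(BF_4)$ is $\kappa(P)=\varphi^*k$. It remains to find a lift with $\kappa(P)=0$.

\medskip
{\it First case: $x\neq0$ mod 2.} Choose $d\in H^{12}(M;\Z_2)$ with $xd=1$. Change $P$ on the 12-skeleton by a cocycle representing $d$, with coefficients in $\pi_{13}(B,BG)=\Z_2$. The new lift extends to a lift $P'$ over $M_0$, because $d$ is a cocycle, $\pi_{14}(B,BG)=0$ and $H^{15}(M;\Z_2)=0$.

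The new map to $\Pi$ arises from $\varphi$ by the action of the class $d\cdot j\nu\in H^{12}(M;\pi_{12})$. Formula (\ref{act}), the vanishing of $\mathcal D(M)$ and Lemma 1 of Section 3 give
$$\kappa(P')-\kappa(P)=xd\cdot[\iota,j\nu]\neq0 .$$
So one of the two lifts has $\kappa=0$.

\medskip
{\it Second case: $x=2y$.} Since the cohomology of $M$ is torsion-free, the Atiyah--Hirzebruch spectral sequence for $K(M)$ collapses. Hence there is $\xi:M\to BSU$ with $c_2(\xi)=-y$. Let $Z$ be the homotopy pull-back of
$$BG\xrightarrow{\ q_1(V)\ }K(\Z,4)\xleftarrow{\ -2c_2\ }BSU .$$
It is simply connected and of finite type, and the fibre of $Z\to BSU$ is 7-connected. The pair $(P,\xi)$ gives a map $M_0\to Z$ under which $\Delta$ pulls back to the tangent bundle.

By surgery below the middle dimension in the interior of $M_0$ (see \cite[Section 3]{Kr}), we replace this by an 8-connected map $M_0'\to Z$. The stable tangent bundle of $M_0'$ is again the pull-back of $\Delta$, and nothing changes on the boundary sphere.

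Let $M'=M_0'\cup D^{16}$. Then $H_n(M')\cong H_n(BSU)$ for $n\le7$, so $M'$ is even by Poincar\'e duality. It is spin with $w_4=0$, so $\mathcal D(M')=0$. The map to $BSU$ extends over the disc as before, and $(M',\xi')$ is bordant to $(M,\xi)$. The number $\kappa(P)$ depends only on the bundle over the boundary sphere, so we may compute it on $M'$. Proposition 1 of Section 4 and Lemma 1 now yield
$$\kappa(P)=\gamma\,c_4(\xi')^2+\delta\,c_2(\xi')^4=\gamma\,c_4(\xi)^2+\delta\,c_2(\xi)^4=0 .$$
\eop

\section{The geometry of the canonical 8-form}

From now on $M$ is any Riemannian 16-manifold with a $Spin(9)$-structure, and $\Omega$ is its canonical self-dual 8-form. We recall some facts from \cite{Fr}. We have $\so=\h\oplus\m$, where $\h=\mathfrak{spin}(9)$ and $\m\cong\Lambda^3\R^9$. The Levi-Civita connection splits as $\nabla=\nabla^*+\Gamma$, where $\nabla^*$ is a $G$-connection and $\Gamma$ has values in
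$$\R^{16}\otimes\m=\mathcal P_0\oplus\mathcal P_1\oplus\mathcal P_2\oplus\mathcal P_3 .$$
The highest weight of $\mathcal P_r$ has $r$ entries $\frac32$ followed by $4-r$ entries $\frac12$. Furthermore $\Lambda^3\R^{16}=\mathcal P_1\oplus\mathcal P_2$. The structure is called {\it nearly parallel} if $\Gamma\in\mathcal P_0\cong\R^{16}$.

\st{Theorem 1}{Every $Spin(9)$-structure satisfies $|\nabla\Omega|\le4\,|d\Omega|$ pointwise, with equality exactly where $\Gamma\in\mathcal P_3$. The linear map $\Gamma\mapsto d\Omega$ is injective. In particular, if $\Omega$ is closed, then the holonomy is contained in $Spin(9)$.}

\pf Give $\so$ the inner product $-\frac12\mathrm{tr}(AB)$, and let $C$ run through an orthonormal basis adapted to $\h\oplus\m$. The module $\m$ is irreducible and $\Omega$ is not $SO(16)$-invariant. So we can scale $\Omega$ such that $\langle A\Omega,B\Omega\rangle=\langle A,B\rangle$ for $A,B\in\m$. Then $|\nabla\Omega|=|\Gamma|$, and $d\Omega=D\Gamma$ with $D(v\otimes A)=v\wedge A\Omega$.

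Let $\phi,\psi$ be self-dual 8-forms, and let $i_v$ denote contraction. The number $\langle v\wedge\phi,w\wedge\psi\rangle$ equals $\langle v,w\rangle\langle\phi,\psi\rangle-\langle\phi,w\wedge i_v\psi\rangle$. By self-duality it also equals $\langle\phi,v\wedge i_w\psi\rangle$. Adding the two expressions gives
\begin{equation}\label{sd}
2\langle v\wedge\phi,w\wedge\psi\rangle=\langle v,w\rangle\langle\phi,\psi\rangle+\sum_C\langle v,Cw\rangle\langle\phi,C\psi\rangle .
\end{equation}

We take $\phi=A\Omega$ and $\psi=B\Omega$ with $A,B\in\m$. For $C\in\h$ we have $\langle A\Omega,CB\Omega\rangle=\langle A,[C,B]\rangle$. For $C\in\m$, the trilinear form $\langle A\Omega,CB\Omega\rangle-\frac12\langle A,[C,B]\rangle$ is skew in $A,B$ and symmetric in $B,C$, so it vanishes. Thus (\ref{sd}) becomes
$$2D^*D=1+\tfrac12(K_\h+K).$$
Here $K_\h=\sum_{C\in\h}C\otimes\mathrm{ad}\,C$, and $K$ is the compression to $\R^{16}\otimes\m$ of the operator $\sum_CC\otimes\mathrm{ad}\,C$ on $\R^{16}\otimes\so$.

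Both operators are differences of Casimir operators. For $\so$, the Casimir values of $\R^{16}$ and $\Lambda^2$ are 15 and 28. Those of the three components $\R^{16}$, $\Lambda^3$ and the Cartan product of $\R^{16}\otimes\Lambda^2$ are 15, 39 and 45. The eigenvalues before compression are therefore $14$, $2$ and $-1$, and so $K\ge-1$. On $\mathcal P_3$ we have $K=-1$, since $\mathcal P_3$ occurs neither in $\R^{16}$ nor in $\Lambda^3$.

For $\h$ the Casimir value at highest weight $\lambda$ is $\frac12\sum\lambda_s(\lambda_s+9-2s)$; for instance, it is $36/8$ on $\R^{16}$. It equals $9$ on $\m$ and $\frac92,9,\frac{25}2,15$ on $\mathcal P_0,\dots,\mathcal P_3$. So $K_\h$ has the eigenvalues $\frac92,\frac94,\frac12,-\frac34$ on these components.

We conclude that $D^*D=\frac1{16}$ on $\mathcal P_3$ and $D^*D\ge\frac38$ on the other three components. \eop

\section{The twistor space}

The twistor space $\mathcal T_1(M)$ of \cite{Fr} is the bundle of all $J\in\h$ with $J^2=-\mathrm{Id}$. Its fibre is a single $G$-orbit, the quadric in $\mathbb{CP}^8$. The connection $\nabla^*$ defines an almost complex structure on $\mathcal T_1(M)$. It is given by $J$ on the horizontal space at $J$ and by $A\mapsto JA$ on the vertical space.

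\st{Theorem 1}{For any $Spin(9)$-structure the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the structure is nearly parallel;
\item[(b)] $d\Omega=\theta\wedge\Omega$ for some 1-form $\theta$;
\item[(c)] the structure is locally conformal to a parallel one;
\item[(d)] the almost complex structure of $\mathcal T_1(M)$ is integrable.
\end{enumerate}}

\pf I.~Agricola and Th.~Friedrich \cite[Sections 1 and 2]{AF} showed that $\Gamma\in\mathcal P_0$, viewed as a 1-form, satisfies $d\Omega=-8\,\Gamma\wedge\Omega$ and $d\Gamma=0$. They also showed that a conformal change adds an exact form to $\Gamma$. This gives (a)$\Leftrightarrow$(c) and (a)$\Rightarrow$(b). It also shows that $D(\mathcal P_0)$ consists of all forms $\theta\wedge\Omega$. Since $D$ is injective, (b)$\Rightarrow$(a).

For the remaining implications, fix $J$ in the fibre. As an element of $\h$, it acts on a vector of weight $\lambda$ by $2i\lambda_1$. On $(2,1)$-tensors its eigenvalues are $\pm i$ and $\pm3i$. The $\pm3i$-components of a real tensor $S$ vanish if and only if $S(T^{1,0},T^{1,0})\subset T^{1,0}$.

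(d)$\Rightarrow$(a). Integrability implies that the torsion of $\nabla^*$ has this property for every $J$ (see \cite{OR} and \cite[Section 9]{Fr}). The torsion is an injective equivariant linear function of $\Gamma$. So $\Gamma$ lies in a $G$-submodule of $\R^{16}\otimes\m$ that has no weight with $\lambda_1=\frac32$. The only non-zero such submodule is $\mathcal P_0$.

(c)$\Rightarrow$(d). Locally, let $\nabla'$ be the Levi-Civita connection of a metric $e^{2f}g$ for which the structure is parallel. The almost complex structure defined by $\nabla'$ is integrable by \cite{AH}. The difference $S=\nabla'-\nabla^*$ is a 1-form with values in $\R\oplus\h$, and it is an equivariant linear function of $df$. Since $J$ has only the eigenvalues $\pm i$ on $\R^{16}$, the $\pm3i$-components of $S$ vanish. Equivalently,
$$[S(JX),J]=J[S(X),J]\qquad\mbox{for all }X .$$
The horizontal lifts of $X$ for the two connections differ by $[S(X),J]$. Hence the two almost complex structures coincide. \eop

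\st{Corollary 1}{The twistor space is a complex manifold if and only if the $Spin(9)$-structure is locally conformal to that of $\R^{16}$, of the Cayley plane or of its non-compact dual. The curvature identity in \cite[Section 9, Theorem 1]{Fr} holds for every nearly parallel structure.}

\pf Combine Theorem 1 with the theorem of Alekseevski and Brown--Gray. \eop

Compact locally conformally parallel $Spin(9)$-manifolds are studied in \cite{OPPV}.

\end{document}
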